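\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\newcommand\gr{\mathrm{gr}}
\newcommand\sA{\mathcal{A}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sH{\mathcal{H}}
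\newcommand\sK{\mathcal{K}}
\newcommand\sN{\mathcal{N}}
\newcommand\sO{\mathcal{O}}
\newcommand\sQ{\mathcal{Q}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\DD{\mathbb{D}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Dc{D_{\mathrm{coh}}}
\newcommand\Quot{\mathrm{Quot}}
\newcommand\FHilb{\mathcal{H}\mathit{ilb}}
\newcommand\HilbSt{\mathscr{H}}
\newcommand\Coh{\mathscr{C}\mathit{oh}}
\newcommand\uHom{\underline{\mathrm{Hom}}}
\newcommand\weilr{\mathbf{R}}

\begin{document}

\title{Hilbert stacks and Quot schemes without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hilbert functors, Quot functors, Hilbert stacks and stacks of coherent sheaves remain algebraic when families are defined only away from a varying closed subset of relative dimension at most $d$. The ambient stack need only have finite diagonal. The fibers must have depth at least $d+2$ for quotients and $d+3$ for sheaves, and we prove that these conditions are sharp.
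\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an algebraic stack with finite diagonal over a scheme $S$. When $X$ is locally of finite presentation, the Hilbert functor, the Quot functors and the stack of coherent sheaves of $X$ are algebraic by~\cite{Gr,Ar,OS,Ol,Li}. Hall and Rydh~\cite{HR} showed that the finiteness hypothesis on $X$ is superfluous; see~\cite{HR2,Ry2} for later extensions. In these results the \emph{families} are everywhere flat and have proper support.

This excludes many natural specializations. If two disjoint planes in $\PP^5$ move until they meet in a point, then the Hilbert polynomial of their union drops, and the Hilbert scheme inserts an embedded point. One would like to discard the bad point instead, which leaves a flat family that is not proper. In this paper we determine when such families have algebraic moduli.

Fix an integer $d$ and let $T$ be an $S$-scheme. We call a closed subset of $X_T$ \emph{proper} if it is quasi-compact and universally closed over $T$, and \emph{small} if in addition its geometric fibers have dimension at most $d$. An \emph{$e$-family} over $T$ is a pair $(W,\sG)$, where $W\subseteq X_T$ is small and $\sG$ is a quasi-coherent sheaf on $X_T\setminus W$, such that
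\begin{enumerate}[(a)]
\item $\sG$ is flat and intrinsically of finite presentation over $T$;
\item $W\cup\Supp\sG$ is proper; and
\item every fiber $\sG_t$ has depth at least $e$ at the closed points of its support.
\end{enumerate}
The finiteness notion in (a) is that of~\cite[Def.~3.4]{HR}. It is ordinary finite presentation when $X\to S$ is locally of finite presentation. A morphism of families is a homomorphism defined away from a small subset, and two such are identified if they agree away from a small subset. Thus $W$ is not part of the moduli problem.

We let $\Quot_{>d}(X/S,\sF)$ be the \'etale sheaf associated with the functor of $(d+2)$-families equipped with a surjection from $\sF$, and we put $\FHilb_{>d}(X/S)=\Quot_{>d}(X/S,\sO_X)$.

\begin{theoremalpha}\label{T:QUOT}
Let $X$ be an algebraic stack with finite diagonal over a scheme $S$ and let $\sF$ be a quasi-coherent $\sO_X$-module. Then $\Quot_{>d}(X/S,\sF)$ is a separated algebraic space over $S$. In particular, so is $\FHilb_{>d}(X/S)$.
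\end{theoremalpha}

Similarly, $\Coh_{>d}(X/S)$ denotes the \'etale stack associated with $(d+3)$-families. The Hilbert stack $\HilbSt_{>d}(X/S)$ parametrizes finite morphisms $q\colon Z\to X_T\setminus W$ such that $(W,q_*\sO_Z)$ is a $(d+3)$-family.

\begin{theoremalpha}\label{T:COH}
Let $X$ be an algebraic stack with finite diagonal over a scheme $S$. Then $\Coh_{>d}(X/S)$ and $\HilbSt_{>d}(X/S)$ are algebraic stacks with affine diagonal over $S$.
\end{theoremalpha}

For $d\leq -3$, small subsets are empty and (c) is vacuous, so we recover \cite[Thms.~A(i) and B]{HR}. Suppose instead that $d\geq0$ and that $X$ is proper over a field. The points of $\Quot_{>d}$ are then the coherent quotients without associated points of dimension at most $d+1$. The points of $\Coh_{>d}$ are the objects of the Serre quotient of coherent sheaves by sheaves of dimension at most $d$ that have depth at least two at all points of dimension $d+1$. Taking $d=n-2$, we obtain a moduli space of all subschemes of pure dimension $n$ without embedded points, whose families are flat in codimension one. Taking $d=n-3$, we obtain a moduli stack of all $S_2$ sheaves of pure dimension $n$, whose families are flat in codimension two.

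The depth conditions cannot be relaxed at even one point. Let $\widetilde{\Coh}_{>d}$ and $\widetilde{\Quot}_{>d}$ be defined as above, but without condition (c).

\begin{theoremalpha}\label{T:SHARP}
Let $X$ be a proper scheme over an algebraically closed field $k$ and let $d\geq0$. Then $\Coh_{>d}(X/k)$ is the largest open substack of $\widetilde{\Coh}_{>d}(X/k)$ that is algebraic and locally of finite type. The same holds for $\Quot_{>d}(X/k,\sF)\subseteq\widetilde{\Quot}_{>d}(X/k,\sF)$ if $\sF$ is coherent and has no associated point of dimension $d+1$.
\end{theoremalpha}

In the projective case, the Hilbert polynomial of a fiber is well defined modulo polynomials of degree at most $d$. We call its class the \emph{truncated Hilbert polynomial}.

\begin{theoremalpha}\label{T:PROJ}
Let $S$ be noetherian, let $X\subseteq\PP^N_S$ be a closed subscheme, let $\sF$ be coherent and let $d\geq0$. The quotients with a given truncated Hilbert polynomial form an open and closed subspace of $\Quot_{>d}(X/S,\sF)$, and this subspace is a scheme of finite type over $S$.
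\end{theoremalpha}

The proofs of Theorems~\ref{T:QUOT} and~\ref{T:COH} rest on two results for non-proper families: a cohomology and base change theorem (Theorem~\ref{T:cbc}) and an existence theorem (Theorem~\ref{T:eff}). The difficulty in the first is that $\sG$ may have no extension across $W$ that is flat and has sufficient depth. We extend $\sG\otimes^L\omega$ instead, where $\omega$ is a dualizing complex of the base. The extension is of the kind used for the perverse coherent sheaves of Deligne and Arinkin--Bezrukavnikov~\cite{AB}, and the use of $\omega$ to produce coherent functors follows Hall~\cite{Ha1}. We then apply Hall's version of Artin's criterion~\cite{Ha2}, and remove the finiteness assumptions by the approximation method of~\cite{HR}.

The closest earlier result is due to Baranovsky~\cite{Ba1,Ba2}. Confirming a conjecture of Drinfeld, he proved that principal bundles under a reductive group, defined away from codimension three on an irreducible proper $S_2$ scheme over a field, form an algebraic stack. He also noted that this fails in codimension two. For $\GL_r$ his stack is the locally free locus in a case of Theorem~\ref{T:COH}; see Corollary~\ref{C:weil}. As in his proof, we avoid an infinite-dimensional obstruction group by passing to a cokernel. The idea of forgetting the low-dimensional part of a subscheme goes back to Fogarty~\cite{Fo}, who constructed morphisms from the Hilbert scheme with this effect. Similar depth conditions govern the extension of coherent analytic sheaves and subsheaves~\cite{ST}.

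Families that are controlled only in low codimension are common in the moduli theory of higher-dimensional varieties~\cite{Ko2,KK}. In positive characteristic, flat families with stable fibers do not even suffice for a proper moduli theory~\cite{Ko3}. We treat only sheaves on, and spaces finite over, a given $X$. We do not address moduli of abstract varieties.

\section{Families and depth}\label{S:fam}

In Sections~\ref{S:fam}--\ref{S:sheaves} we assume that $X\to S$ is of finite presentation with finite diagonal.

If $x\in|X_T|$ lies over $t\in T$, then $\dim x$ denotes the dimension of the closure of $x$ in $X_t$. Stalks and depths at $x$ are computed on a smooth affine chart $V$, at a generic point $v$ of the fiber over $x$. If the chart has relative dimension $r$, then $\dim v=\dim x+r$. The zero module has infinite depth. A finitely presented sheaf $\sG$ is \emph{$e$-flat} at $x$ if it is flat over $T$ at $x$ and
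\[
\depth_x\sG_t+\dim x\geq e.
\]
Embed $V$ in $\mathbb{A}^n_T$. By the Auslander--Buchsbaum formula, the inequality says that $(\sG_t)_v$ has projective dimension at most $n-r-e$ on $\mathbb{A}^n_t$. Hence the $e$-flat locus is open \cite[IV, 11.3.1 and \S12.3]{EGA}, and for flat $\sG$ it commutes with base change. In particular, (a) and (c) say that $\sG$ is $e$-flat everywhere. On a quasi-compact open substack, this property descends to a finite stage of a filtered colimit of base rings.

We use the following standard facts freely. If $Y\subseteq X_T$ is proper, then the set of $t$ with $\dim Y_t\leq d$ is open. If $T$ is affine, then every small subset lies in a constructible small subset, and constructible small or proper subsets descend to a finite stage of a filtered colimit of base rings. For these limit statements, write the subset as an intersection of finitely presented closed substacks, and use semicontinuity of fiber dimension and~\cite[\S6 and App.~B]{Ry1}.

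\begin{lemma}\label{L:van}
Let $A$ be a ring, let $\sG$ be $(d+c)$-flat on an open substack $U\subseteq X_A$ and let $W\subseteq X_A$ be small and constructible. Then $\sH^i_{W\cap U}(\sG\otimes_AM)=0$ for all $i<c$ and all $A$-modules $M$.
\end{lemma}
\begin{proof}
The assertion is local on $U$. Descending the data and restricting scalars on $M$, we may assume that $A$ is noetherian. Passing to colimits, we may assume that $M$ is finite. For $x\in W\cap U$ over $t$, flatness gives
\[
\depth_x(\sG\otimes M)=\depth_tM+\depth_x\sG_t\geq d+c-\dim x\geq c.\qedhere
\]
\end{proof}

Consequently, homomorphisms from a quasi-coherent sheaf to a $(d+2)$-flat sheaf extend uniquely across small subsets. The same is true of deformations.

\begin{lemma}\label{L:ext}
Let $A'\to A$ be surjective with nilpotent kernel $I$. Let $U'\subseteq X_{A'}$ be open with reduction $U$, and let $W$ be small and constructible.
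\begin{enumerate}[(i)]
\item If $\sG$ is $(d+3)$-flat on $U$, then every flat deformation of $\sG|_{U\setminus W}$ to $U'\setminus W$ extends uniquely to a flat deformation of $\sG$ to $U'$.
\item If $\sG$ is $(d+2)$-flat, then the same holds for flat deformations of a quotient $\sF_U\to\sG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Flat deformations of $\sG$ are finitely presented and have the same fibers as $\sG$, so uniqueness follows from Lemma~\ref{L:van}. For existence we may assume that $I^2=0$. Let $\sG'$ be the given deformation and let $i\colon U'\setminus W\to U'$ be the inclusion. By Lemma~\ref{L:van} we have an exact sequence
\[
0\to\sG\otimes I\to i_*\sG'\to\sG\to\sH^2_{W\cap U}(\sG\otimes I).
\]
In (i) the last term vanishes. In (ii) the surjection $\sF_{U'}\to\sG$ factors through $i_*\sG'$. In both cases $i_*\sG'\to\sG$ is surjective. Multiplication by $I$ induces a map $\sG\otimes I\to\sG\otimes I$ that is the identity away from $W$, hence everywhere. Thus $i_*\sG'$ is a flat deformation of $\sG$. In (ii) it is a quotient of $\sF_{U'}$ because $I$ is nilpotent.
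\end{proof}

A fibered category $\mathscr M$ is \emph{homogeneous} if
\[
\mathscr M(B\times_AA')\to\mathscr M(B)\times_{\mathscr M(A)}\mathscr M(A')
\]
is an equivalence for every $B\to A$ and every surjection $A'\to A$ with nilpotent kernel.

\begin{proposition}\label{P:formal}
No stackification is needed in the definitions of $\Coh_{>d}(X/S)$ and $\Quot_{>d}(X/S,\sF)$, and both are homogeneous. The first is limit preserving, and so is the second if $\sF$ is of finite presentation.
\end{proposition}
\begin{proof}
Let $(W,\sG)$ be an $e$-family with $e\geq d+2$. An $e$-flat extension of $\sG$ to a larger open substack is unique up to unique isomorphism. These extensions therefore glue to a maximal one, which depends only on the isomorphism class of the family. It commutes with \'etale base change $T'\to T$. Indeed, an extension to an open $U'\subseteq X_{T'}$ carries a descent datum by uniqueness, so it descends to the image of $U'$ in $X_T$. The same applies to extensions as a quotient of $\sF$. A descent datum for families thus induces descent data for the maximal open substacks and for the sheaves on them. These are effective, and smallness and properness are local on $T$. Morphisms descend because they are defined on the maximal open substacks.

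Limit preservation follows from the facts recalled above: we may take $W$ constructible, and then $W\cup\Supp\sG$ is constructible too.

For homogeneity, consider compatible objects over $B$ and $A'$. Suppose that the first is defined on the quasi-compact open $U\subseteq X_B$, and let $U'$ be the corresponding open substack over $B\times_AA'$. By Lemma~\ref{L:ext}, the second object may be taken to be defined on $U'_{A'}$. By Lemma~\ref{L:van}, all isomorphisms are defined on the base changes of $U'$. The claim now follows, chart by chart, from the gluing of flat modules over $B\times_AA'$ \cite[Th\'eor\`eme~2.2]{Fe}.
\end{proof}

\section{Cohomology and base change}

Recall that a functor on $A$-modules is \emph{coherent} if it is the cokernel of a map $\Hom_A(N_1,-)\to\Hom_A(N_0,-)$. Coherent functors are closed under kernels and cokernels.

\begin{theorem}\label{T:cbc}
Let $A$ be a noetherian ring with a dualizing complex, and let $f\colon X\to\Spec A$ be of finite type with finite diagonal. Let $(W,\sG)$ be a $(d+c)$-family over $A$ and let $j\colon U=X\setminus W\to X$ be the inclusion.
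\begin{enumerate}[(i)]
\item For every $\sF\in\Dc^{\leq0}(X)$ there are a complex $K\in\Dc^-(A)$ and isomorphisms
\[
\Ext^i_U(\sF,\sG\otimes_AM)\cong\Ext^i_A(K,M),\qquad i\leq c-2,
\]
natural in the $A$-module $M$. In particular, these functors are coherent.
\item The sheaves $R^ij_*\sG$ are coherent for $i\leq c-2$.
\end{enumerate}
\end{theorem}

Part (ii) is a case of Grothendieck's finiteness theorem~\cite[Exp.~VIII]{SGA2}; it comes out of the same argument.

\begin{proof}
Let $\omega_A$ be a dualizing complex and put $\DD_A=\RHom_A(-,\omega_A)$. The depth of a bounded below complex $C$ over a local ring with residue field $\kappa$ is the least $i$ with $\Ext^i(\kappa,C)\neq0$. Put $\delta(t)=-\depth_t\omega_A$.

By~\cite[Prop.~2.18]{AB} and its proof, $X$ has a dualizing complex whose restriction to a smooth chart $V$ of relative dimension $r$ is $f_V^!\omega_A\otimes(\det\Omega_{V/X})^{-1}[-r]$. Let $\DD_X$ be the resulting duality. For $x$ over $t$ and $C\in\Dc^b(X)$, local duality gives
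\begin{equation}\label{E:ld}
\depth_xC=-\delta(t)-\dim x-\sup\{i:\sH^i(\DD_XC)_x\neq0\}.
\end{equation}
The same formula on $\Spec A$ shows that
\begin{equation}\label{E:DM}
(\DD_AM)_t\in D^{\leq-\delta(t)}\quad\text{for every finite $A$-module $M$.}
\end{equation}

We first extend $\sN_U=\sG\otimes^L_A\omega_A\in\Dc^b(U)$ to $X$. Over $A_t$, the local cohomology of $\sN_U$ along the closed fiber is $\sG\otimes E[\delta(t)]$, where $E$ is the injective hull of $\kappa(t)$. Since $\sG$ is flat and $E$ is a union of modules of finite length, we obtain
\[
\depth_x\sN_U\geq\depth_x\sG_t-\delta(t)\geq d+c-\dim x-\delta(t)
\]
for all $x\in U$. By~\eqref{E:ld}, the dual of $\sN_U$ lies in degrees at most $-(d+c)$. Every object of $\Dc^b(U)$ extends to $\Dc^b(X)$~\cite[Lem.~2.12]{AB}. After truncating, we obtain an extension $\sE$ of this dual that also lies in degrees at most $-(d+c)$. Put $\sN=\DD_X\sE$. Then $\sN|_U=\sN_U$, the support of $\sN$ lies in the proper subset $W\cup\Supp\sG$, and~\eqref{E:ld} gives
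\begin{equation}\label{E:N}
\depth_x\sN\geq d+c-\dim x-\delta(t)\geq c-\delta(t)\quad\text{for $x\in W$.}
\end{equation}

For a finite $A$-module $M$, define
\[
\sQ(M)=R\sH\mathit{om}_X(Lf^*\DD_AM,\sN)\in\Dc^+(X).
\]
Representing $\DD_AM$ by a bounded above complex of finite free modules, we find
\[
\sQ(M)|_U=\sG\otimes^L_A\DD_A\DD_AM=\sG\otimes_AM,
\]
naturally in $M$. Let $x\in W$ and let $(B,\kappa)$ be the local ring of a chart at $x$. By adjunction,
\[
\RHom_B(\kappa,\sQ(M)_x)=\RHom_{A_t}\bigl((\DD_AM)_t,\RHom_B(\kappa,\sN_x)\bigr).
\]
By~\eqref{E:DM} and~\eqref{E:N}, this lies in degrees at least $c$. Thus $\sQ(M)$ has depth at least $c$ along $W$, so its local cohomology sheaves along $W$ vanish in degrees less than $c$. For $i\leq c-2$ it follows that
\[
\sH^i(\sQ(M))=R^ij_*(\sG\otimes M),\qquad
\Ext^i_X(\sF,\sQ(M))=\Ext^i_U(\sF,\sG\otimes M).
\]
The first equality proves (ii).

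Coherent sheaves with proper support have finite cohomology modules~\cite[Thm.~1.2]{Ol}, so $C=\RHom_X(\sF,\sN)$ belongs to $\Dc^+(A)$. Put $K=\DD_AC\in\Dc^-(A)$. Then
\[
\RHom_X(\sF,\sQ(M))=\RHom_A(\DD_AM,\DD_AK)=\RHom_A(K,M).
\]
This proves (i) for finite $M$, and both sides of (i) commute with filtered colimits. The functors are coherent because $K$ is represented by a bounded above complex of finite free modules.
\end{proof}

The next result takes the place of~\cite[Thm.~D]{Ha1}.

\begin{corollary}\label{C:hom}
Let $(W,\sG)$ be a $(d+2)$-family over an $S$-scheme $T$ and let $\sF$ be quasi-coherent on $U=X_T\setminus W$. Then the functor $\uHom(\sF,\sG)$ of homomorphisms defined away from small subsets is represented by a scheme affine over $T$. In particular, the vanishing of such a homomorphism is a closed condition on $T$.
\end{corollary}
\begin{proof}
We may assume that $T=\Spec A$ and that $W$ is constructible. By Lemma~\ref{L:van}, the functor sends an $A$-algebra $A'$ to $\Hom_U(\sF,\sG\otimes_AA')$. If $\sF$ is finitely presented, then we may assume that $A$ is of finite type over $\ZZ$ and extend $\sF$ to a coherent sheaf on $X_A$. The complex $K$ of Theorem~\ref{T:cbc} lies in degrees at most zero, since the negative Ext groups vanish. Hence $\Spec\Sym H^0(K)$ represents the functor.

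In general, $U$ is affine over a noetherian stack, so $\sF$ is a filtered colimit of finitely presented sheaves~\cite[\S4]{Ry1}. The functor is then a limit of affine schemes. The last assertion holds because the zero section is a closed immersion.
\end{proof}

\begin{corollary}\label{C:diag}
The diagonal of $\Coh_{>d}(X/S)$ is affine, and the diagonal of $\Quot_{>d}(X/S,\sF)$ is a closed immersion.
\end{corollary}
\begin{proof}
Pairs of mutually inverse maps form a closed subscheme of $\uHom(\sG_1,\sG_2)\times\uHom(\sG_2,\sG_1)$. Two quotients agree exactly when the kernel of each maps to zero in the other.
\end{proof}

\section{Effectivity}

\begin{theorem}\label{T:eff}
Let $(R,\fm,k)$ be a complete noetherian local ring over $S$ and put $R_n=R/\fm^{n+1}$. Let $\mathscr M$ be $\Coh_{>d}(X/S)$, or $\Quot_{>d}(X/S,\sF)$ with $\sF$ of finite presentation. Then $\mathscr M(R)\to\varprojlim\mathscr M(R_n)$ is an equivalence.
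\end{theorem}
\begin{proof}
Full faithfulness follows from Corollary~\ref{C:diag}. Consider a compatible system of objects. By Lemma~\ref{L:ext}, it is given by sheaves $\sG_n$ on $U_n=X_{R_n}\setminus W_0$ for a single small subset $W_0$. Write $j$ for all the inclusions and $\gr_n=\fm^n/\fm^{n+1}$. Flatness gives exact sequences
\begin{equation}\label{E:gr}
0\to\gr_n\otimes_k\sG_0\to\sG_n\to\sG_{n-1}\to0.
\end{equation}
The sheaf $j_*\sG_0$ is coherent by Theorem~\ref{T:cbc}, hence so is every $j_*\sG_n$.

We claim that there are subsheaves $\sN_n\subseteq j_*\sG_n$, with $\sN_n|_{U_n}=\sG_n$, such that $\sN_n$ maps onto $\sN_{n-1}$. For quotients, take the image of $\sF_{R_n}\to j_*\sG_n$. For sheaves, it suffices to prove that $(j_*\sG_n)$ is a Mittag-Leffler system and to take the stable images. The argument is that of~\cite[$0_{\mathrm{III}}$, 13.7.7]{EGA}.

Choose a smooth presentation $V=\Spec B\to X_R$. Put $H_n=\Gamma(V,j_*\sG_n)$ and $L=\Gamma(V,R^1j_*\sG_0)$. As $\sG_0$ is $(d+3)$-flat, $L$ is a finite $B$-module. Let $\partial_n\colon H_{n-1}\to\gr_n\otimes L$ be the boundary map of~\eqref{E:gr}. Multiplication by $a\in\fm^r$ defines maps $\sG_n\to\sG_{n+r}$, and $\partial_{n+r}(as)=\bar a\,\partial_n(s)$. The images of the $\partial_n$ therefore form a graded submodule of the finite $(\gr\otimes_RB)$-module $\gr\otimes_kL$. It is generated in degrees at most $n_0$, say. For $n\geq n_0$ and $s\in H_n$, we can thus write
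\[
\partial_{n+1}(s)=\sum\bar a_i\,\partial_{n_i}(s_i),\qquad
n_i\leq n_0,\quad a_i\in\fm^{n+1-n_i},\quad s_i\in H_{n_i-1}.
\]
Then $s-\sum a_is_i$ lifts to $H_{n+1}$ and has the same image as $s$ in $H_{n-n_0}$. So $H_{n+1}$ and $H_n$ have the same image in $H_{n-n_0}$, and the claim follows.

Let $\sK_n\subseteq\gr_n\otimes j_*\sG_0$ be the kernel of $\sN_n\to\sN_{n-1}$. If $s$ is a local section of $\sK_n$, if $\tilde s$ lifts it to $\sN_{n+r}$ and if $a\in\fm^r$, then $a\tilde s=\bar as$ is a section of $\sK_{n+r}$. Thus $\bigoplus\sK_n$ is a graded submodule of $\gr\otimes j_*\sG_0$. It is generated in degrees at most $n_1$, say, and then $\sK_n\subseteq\fm^{n-n_1}\sN_n$ for $n\geq n_1$. It follows that
\[
\overline\sG_i=\sN_n/\fm^{i+1}\sN_n
\]
is independent of $n\geq n_1+i$. The $\overline\sG_i$ form an adic system of coherent sheaves with proper support, and $\overline\sG_i|_{U_i}=\sG_i$.

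On a separated stack of finite type over $R$, such systems are equivalent to coherent sheaves with proper support~\cite[Thm.~1.4]{Ol}. Let $\overline\sG$ be the resulting sheaf on $X_R$. In the case of quotients, the compatible surjections onto the $\overline\sG_i$ algebraize to a surjection $\sF_R\to\overline\sG$.

Let $e=d+3$ for sheaves and $e=d+2$ for quotients. By the local criterion of flatness, $\overline\sG$ is $e$-flat at every point of $U_0$. The locus $W$ where it is not $e$-flat is closed in $\Supp\overline\sG$, and its special fiber lies in $W_0$. By semicontinuity $W$ is small, and $(W,\overline\sG|_{X_R\setminus W})$ is the required family.
\end{proof}

\section{Stacks of sheaves}\label{S:sheaves}

We use the following criterion~\cite[Thm.~A]{Ha2}. Let $\Lambda$ be an excellent ring. Let $\mathscr M$ be a limit preserving and homogeneous \'etale stack over $\Lambda$ that satisfies the conclusion of Theorem~\ref{T:eff}. Then $\mathscr M$ is algebraic and locally of finite presentation if the following hold for every $\Lambda$-algebra $A$ of finite type and every $\xi\in\mathscr M(A)$.
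\begin{enumerate}[(1)]
\item The infinitesimal automorphisms and the deformations of $\xi$ over $A\oplus M$ are coherent functors of the $A$-module $M$.
\item There are a coherent functor $O$ and a natural homomorphism $\Exal_\Lambda(A,M)\to O(M)$ whose kernel consists of the square-zero extensions to which $\xi$ lifts.
\end{enumerate}

\begin{theorem}\label{T:fp}
If $X\to S$ and $\sF$ are of finite presentation, then $\Coh_{>d}(X/S)$ and $\Quot_{>d}(X/S,\sF)$ are algebraic and locally of finite presentation over $S$.
\end{theorem}
\begin{proof}
The definitions commute with base change on $S$, so we may assume that $S=\Spec\Lambda$ is of finite type over $\ZZ$. By Proposition~\ref{P:formal} and Theorem~\ref{T:eff}, only (1) and (2) remain. Let $\xi$ be given by $\sG$ on $U=X_A\setminus W$. By Lemma~\ref{L:ext}, its deformation theory may be computed on $U$.

For sheaves, the functors in (1) are $\Ext^i_U(\sG,\sG\otimes M)$ with $i=0,1$. For quotients, they are zero and $\Hom_U(\sK,\sG\otimes M)$, where $\sK=\ker(\sF_U\to\sG)$. Since coherent sheaves on $U$ extend to $X_A$, these functors are coherent by Theorem~\ref{T:cbc}, applied with $c=3$ and $c=2$ respectively.

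For (2), write $A=P/J$ with $P$ a polynomial ring over $\Lambda$, and let $i\colon U\to U_P=X_P\setminus W$ be the closed immersion. A homomorphism $\varphi\in\Hom_P(J,M)$ defines an extension
\[
A_\varphi=(P\oplus M)/\{(a,-\varphi(a)):a\in J\},
\]
and $\varphi\mapsto A_\varphi$ is a surjective homomorphism $\Hom_P(J,M)\to\Exal_\Lambda(A,M)$.

Consider sheaves first. Given an extension $0\to\sG\otimes M\to\sG'\to\sG\to0$ of $\sO_{U_P}$-modules, multiplication by $J$ induces a map $\sG\otimes_PJ\to\sG\otimes M$. This defines a natural homomorphism
\[
\alpha\colon\Ext^1_{U_P}(i_*\sG,i_*(\sG\otimes M))\to\Hom_U(\sG\otimes_PJ,\sG\otimes M).
\]
A flat deformation over $A_\varphi$ is an extension with $\alpha(\sG')=1\otimes\varphi$. Conversely, given such an extension, let $m\in M$ act on $\sG'$ by $g\mapsto\bar g\otimes m$. This makes $\sG'$ an $A_\varphi$-module, which is flat by the local criterion. Hence $\xi$ lifts to $A_\varphi$ if and only if $1\otimes\varphi$ vanishes in $O(M)=\coker\alpha$. In particular, this class vanishes when $A_\varphi$ is trivial, so it defines a homomorphism on $\Exal_\Lambda(A,M)$.

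The source of $\alpha$ is $\Ext^1_U(Li^*i_*\sG,\sG\otimes M)$. The complex $Li^*i_*\sG$ extends to an object of $\Dc^{\leq0}(X_A)$, as one sees by extending $\sG$. So the source and target of $\alpha$ are coherent by Theorem~\ref{T:cbc}, and $O$ is coherent.

For quotients, put $\sK_P=\ker(\sF_{U_P}\to i_*\sG)$. Extensions $\sG'$ as above, equipped with a lift $\sF_{U_P}\to\sG'$, correspond by pushout to maps $\sK_P\to i_*(\sG\otimes M)$. The action of $J$ on $\sG'$ is obtained by composing with $\sF_{U_P}\otimes_PJ\to\sK_P$. Therefore $\xi$ lifts to $A_\varphi$ if and only if the map $s\otimes a\mapsto\bar s\otimes\varphi(a)$ vanishes in
\[
O(M)=\coker\bigl(\Hom_U(i^*\sK_P,\sG\otimes M)\to\Hom_U(\sF_U\otimes_PJ,\sG\otimes M)\bigr).
\]
This functor is coherent by Theorem~\ref{T:cbc} with $c=2$.
\end{proof}

\section{Approximation}

We now allow $X$ to be any algebraic stack with finite diagonal over $S$. Recall from~\cite[\S3]{HR} that a module over an $A$-algebra $B$ is \emph{intrinsically of finite presentation} over $A$ if it is finitely presented over some polynomial ring $A[x_1,\dots,x_n]$ mapping to $B$. When $A$ is a field, the quotient of $B$ by the annihilator is then of finite type, so condition (c) makes sense. We need one more fact~\cite[Prop.~3.5]{HR}: a $B$-module is finitely presented over $A$ if and only if it is intrinsically of finite presentation and its support is universally closed over $A$.

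\begin{lemma}\label{L:approx}
Let $h\colon X\to X_0$ be affine, where $X_0\to S$ is of finite presentation with finite diagonal, and put $\sA=h_*\sO_X$. For $e\geq d+2$, push-forward identifies $e$-families on $X$ with $e$-families on $X_0$ equipped with an $\sA$-module structure.
\end{lemma}
\begin{proof}
Let $(W,\sG)$ be an $e$-family on $X$ over $T$. Since $X_0$ is separated, $W\cup\Supp\sG$ is universally closed over $X_{0,T}$. Its image is proper, and $W_0=h(W)$ is small. Over $U_0=X_{0,T}\setminus W_0$, the sheaf $\sG$ is intrinsically of finite presentation relative to $U_0$ by~\cite[Lem.~3.2]{HR}, and its support is universally closed. Hence $h_*\sG$ is finitely presented on $U_0$. It is flat over $T$. It satisfies (c) because depth is preserved by push-forward along the finite morphisms from the supports of the fibers.

Conversely, let $(W_0,\sG_0)$ be an $e$-family with an $\sA$-module structure. By Lemma~\ref{L:van}, this structure is defined on all of $U_0$, so it gives a sheaf $\sG$ on $h^{-1}(U_0)$ satisfying (a) and (c). Let $Z\subseteq X_T$ be the reduced closure of $\Supp\sG$. We claim that $Z\to X_{0,T}$ is integral.

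We may assume that $T$ is affine. We may also assume that $W_0$ is constructible, since by Lemma~\ref{L:van} a section of $\sA$ that kills $\sG_0$ away from a small subset kills $\sG_0$. Let $V$ be an affine chart of $X_{0,T}$ and let $a\in\sA(V)$. The endomorphism of $\sG_0|_{V\cap U_0}$ defined by $a$ descends, along with the other data, to a base of finite type over $\ZZ$. There the endomorphism ring is finite over $\sO(V)$, because it embeds in a finite direct sum of copies of $\Gamma(V,j_*\sG_0)$, which is finite by Theorem~\ref{T:cbc}(ii). So a monic polynomial in $a$ kills $\sG_0$, and hence vanishes on $Z$. This proves the claim.

It follows that $Z$ is proper and that $W=Z\cap h^{-1}(W_0)$ is small. Extending $\sG$ by zero to $X_T\setminus W$ gives an $e$-family. Finally, inside any proper subset $Z\subseteq X_T$, the sets $Z\cap h^{-1}(W_0)$ with $W_0$ small are cofinal among small subsets. The two constructions are therefore quasi-inverse.
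\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:QUOT} and~\ref{T:COH}]
We may assume that $S$ is affine.

\emph{Step 1: $X$ is of finite presentation.} Theorem~\ref{T:fp} and Corollary~\ref{C:diag} treat $\Coh_{>d}$. Write $\sF=\varinjlim\sF_\lambda$ with $\sF_\lambda$ of finite presentation. Let $Q_\lambda\subseteq\Quot_{>d}(X/S,\sF)$ be the subfunctor where $\sF_\lambda\to\sG$ is surjective away from a small subset. It is open, by semicontinuity applied to $W\cup\Supp\coker(\sF_\lambda\to\sG)$, and the $Q_\lambda$ cover. A base change of $Q_\lambda\to\Quot_{>d}(X/S,\sF_\lambda)$ is the pull-back of $\uHom(\sF,\sG)\to\uHom(\sF_\lambda,\sG)$ along a section, so this morphism is affine. Thus $\Quot_{>d}(X/S,\sF)$ is an algebraic space. It is separated by Corollary~\ref{C:diag}.

\emph{Step 2: $X$ is quasi-compact.} By~\cite[Thms.~C and D]{Ry1}, there is a morphism $h\colon X\to X_0$ as in Lemma~\ref{L:approx}. An $\sA$-module structure on a family $\sG_0$ is a point of $\uHom(\sA\otimes\sG_0,\sG_0)$ satisfying the unit and associativity identities. Each identity says that a homomorphism with target $\sG_0$ vanishes. By Corollary~\ref{C:hom}, the morphism $\Coh_{>d}(X/S)\to\Coh_{>d}(X_0/S)$ is affine.

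In the same way, commutative $\sA$-algebra structures on the $\sA$-module $\sG_0$ form a closed subscheme of $\uHom(\sG_0\otimes\sG_0,\sG_0)\times\uHom(\sO,\sG_0)$. So $\HilbSt_{>d}(X/S)\to\Coh_{>d}(X/S)$ is affine. A quotient $h_*\sF\to\sG_0$ with kernel $\sK$ is a quotient of $\sA$-modules exactly when $\sA\otimes\sK\to\sG_0$ vanishes. So $\Quot_{>d}(X/S,\sF)$ is closed in $\Quot_{>d}(X_0/S,h_*\sF)$.

\emph{Step 3: the general case.} Every family over an affine base comes from a quasi-compact open substack of $X$. It suffices to show that an inclusion $X'\subseteq X''$ of two such substacks induces open immersions of the moduli stacks. The induced functors are fully faithful, so we must show that coming from $X'$ is an open condition on an $e$-family with $e\geq d+2$. For a suitable approximation of $X''$, the substack $X'$ is the preimage of a quasi-compact open substack. By Lemma~\ref{L:approx} and a limit argument, we may thus assume that $X''$ is of finite type over a noetherian base $T$.

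Let $Z$ be the closure of $\Supp\sG$. Its generic points $x$ satisfy $\dim x\geq e>d$. By semicontinuity, every component of every fiber $Z_t$ has dimension greater than $d$. Hence $Z_t$ is the closure of $\Supp\sG_t$, and this remains true after a small subset is removed. The required locus is therefore the open subset $\{t:Z_t\subseteq X'_t\}$.
\end{proof}

We record a consequence for Weil restrictions. Given $Y\to X$, let $\weilr_{>d}(Y/X)$ be the \'etale stack associated with sections of $Y_T\to X_T$ defined away from small subsets. When $Y$ is a product, this is a stack of rational maps.

\begin{corollary}\label{C:weil}
Let $X\to S$ be proper and of finite presentation with finite diagonal. Suppose that $\sO_X$ is $e$-flat away from a small subset.
\begin{enumerate}[(i)]
\item If $e=d+2$ and $Y$ is locally closed in $\PP(\sE)$ for a quasi-coherent $\sO_X$-module $\sE$, then $\weilr_{>d}(Y/X)$ is a separated algebraic space.
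\item If $e=d+3$ and $Y=[Y'/\GL_n]$ with $Y'$ quasi-affine over $X$, then $\weilr_{>d}(Y/X)$ is an algebraic stack with affine diagonal.
\end{enumerate}
\end{corollary}
\begin{proof}
Where both $\sG$ and $X_T$ are flat over $T$, the locus where $\sG$ is locally free of given rank commutes with base change. By semicontinuity, $\weilr_{>d}(\PP(\sE)/X)$ is open in $\Quot_{>d}(X/S,\sE)$ in case (i), and $\weilr_{>d}(B\GL_{n,X}/X)$ is open in $\Coh_{>d}(X/S)$ in case (ii). Semicontinuity also shows that $\weilr_{>d}$ preserves open immersions. It preserves affine morphisms by Corollary~\ref{C:hom}, since the algebra homomorphisms $\sA\to\sO$ form a closed subscheme of $\uHom(\sA,\sO)$.
\end{proof}

If $X$ is an irreducible proper $S_2$ scheme over a field and $G\subseteq\GL_n$ is reductive, then (ii) with $d=\dim X-3$ and $Y'=X\times\GL_n/G$ recovers~\cite[Thm.~1]{Ba2}.

\section{The algebraic locus}

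\begin{proof}[Proof of Theorem~\ref{T:SHARP}]
For a flat family, the union of $W$ and the locus where $\sG$ is not $e$-flat is proper and commutes with base change. So both substacks are open, and they are algebraic and locally of finite type by Theorem~\ref{T:fp}. It suffices to show that at every other $k$-point, either the infinitesimal automorphisms or the first-order deformations form an infinite-dimensional vector space. Stackification does not affect these spaces, since $k$ is algebraically closed.

For coherent sheaves on $X$, put $\Ext^i_{>d}=\varinjlim_W\Ext^i_{X\setminus W}$, where $W$ runs over small subsets. Let $y$ be a point of dimension $d+1$ with reduced closure $Y$. The small subsets of $Y$ are its closed subsets other than $Y$. Hence
\begin{equation}\label{E:loc}
\Ext^i_{>d}(\sO_Y,\sG)=\Ext^i_{\sO_{X,y}}(\kappa(y),\sG_y).
\end{equation}
As $\kappa(y)$ is transcendental over $k$, this is infinite-dimensional over $k$ when $i=\depth_y\sG$. Note also that every coherent sheaf with nonzero stalk at $y$ surjects onto $\sO_Y$ away from a small subset.

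Suppose that $\sG$ is not a point of $\Coh_{>d}$. The closed locus where $\sG$ is not $(d+3)$-flat then has dimension greater than $d$, so it contains a point $y$ of dimension $d+1$. Thus $\depth_y\sG\leq1$. Away from a small subset, choose an exact sequence $0\to\sG'\to\sG\to\sO_Y\to0$.

If $y$ can be chosen with $\depth_y\sG=0$, then the space $\Hom_{>d}(\sG,\sG)$ of infinitesimal automorphisms contains $\Hom_{>d}(\sO_Y,\sG)$ and is infinite-dimensional. Otherwise $\depth_y\sG=1$, and $\sG$ is $(d+2)$-flat away from a small subset. Consider the exact sequence
\[
\Hom_{>d}(\sG',\sG)\to\Ext^1_{>d}(\sO_Y,\sG)\to\Ext^1_{>d}(\sG,\sG).
\]
The first term is finite-dimensional by Lemma~\ref{L:van} and Theorem~\ref{T:cbc}, and the second is infinite-dimensional by~\eqref{E:loc}. So the third, which is the space of first-order deformations, is infinite-dimensional.

Finally, suppose that $\sF\to\sG$, with kernel $\sK$, is not a point of $\Quot_{>d}$. As above, $\sG$ has an associated point $y$ of dimension $d+1$. It is not an associated point of $\sF$, so $\sK_y\neq0$. The tangent space $\Hom_{>d}(\sK,\sG)$ then contains the infinite-dimensional space $\Hom_{>d}(\sO_Y,\sG)$.
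\end{proof}

\section{The projective case}

We need two more results from the literature. The first is Grothendieck's boundedness theorem~\cite[Th\'eor\`eme~2.2]{Gr}. It says that quotients of a fixed coherent sheaf on the fibers of a projective scheme over a noetherian base form a bounded family, provided that they have no associated points of dimension less than $s$ and that the coefficients of their Hilbert polynomials in degrees at least $s-1$ are bounded.

The second is due to Koll\'ar~\cite[Cor.~48]{Ko1}. Let $Q'\to Q$ be a finite surjection of separated excellent algebraic spaces. If every finite subset of $Q'$ lies in an affine open subscheme, then the same is true of $Q$.

\begin{proof}[Proof of Theorem~\ref{T:PROJ}]
We may assume that $X=\PP^N_S$ with $N\geq2$ and that $S$ is affine of finite type over $\ZZ$. On a noetherian base, the truncated Hilbert polynomial is a constructible function, by generic flatness for a coherent extension of $\sG$. It is constant over a discrete valuation ring, because the image of $\sF\to j_*\sG$ is then a flat extension of $\sG$. So it is locally constant. Let $Q$ be the open and closed subspace where it takes a given value.

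Every geometric point of $Q$ is represented by a quotient on all of $\PP^N$ without associated points of dimension less than $d+2$, namely the image of $\sF\to j_*\sG$. By Grothendieck's theorem with $s=d+2$, these quotients have finitely many Hilbert polynomials. In each of the corresponding classical Quot schemes, consider the open subscheme where the quotient is $(d+2)$-flat away from a small subset. These noetherian schemes jointly surject onto $Q$. Hence $Q$ is of finite type.

By Koll\'ar's result, it remains to show that each connected component $T$ of the normalization of $Q_{\mathrm{red}}$ is a quasi-projective scheme. Let $(W,\sG)$ be the maximal representative of the universal quotient over $T$. Put $\ell=d+2$, let $B$ be the space of $\ell$-tuples of hyperplanes in $\PP^N_S$ and let $I\subseteq X\times_SB$ be their universal intersection. The projection $p\colon I\to X$ is smooth and surjective with irreducible fibers. Let $B^\circ\subseteq B_T$ be the open subspace over which $I_T$ misses $p^{-1}(W)$ and $p^*\sG$ is flat over $B_T$.

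The complement of $B^\circ$ has codimension at least two in each fiber $B_t$. Indeed, $p^{-1}(W_t)$ has dimension at most $d+\dim B_t-\ell=\dim B_t-2$. Moreover, every associated point of $\sG_t$ has dimension at least $\ell$, so its closure meets any intersection of $\ell$ hyperplanes. Thus every associated point of $p^*\sG_t$ lies over the generic point of $B_t$. It follows that $p^*\sG_t$ is flat over the points of $B_t$ of codimension at most one. The fiberwise criterion of flatness now proves the assertion.

As $B^\circ$ is irreducible, the quotient $p^*\sG$ defines a morphism from $B^\circ$ to a single classical Quot scheme of $\sF$, which we embed in some $\PP^m_S$. Now $B_T$ is a product of projective spaces over the normal space $T$, so its class group is $\mathrm{Cl}(T)\oplus\ZZ^\ell$. The pull-back of $\sO(1)$ to $B^\circ$ is therefore the restriction of $\sO_B(a)\boxtimes L$ for some $a\in\ZZ^\ell$ and some reflexive sheaf $L$ of rank one on $T$. Since $B^\circ\to T$ is faithfully flat, $L$ is invertible. The $m+1$ coordinate sections extend to $B_T$ by normality, and they do not all vanish identically on any fiber. They define a morphism $\gamma$ from $T$ to the projective bundle of lines in $H^0(B,\sO(a))^{\oplus(m+1)}$.

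If two geometric points $t,t'$ of $T$ have the same image under $\gamma$, then the quotients $p^*\sG_t$ and $p^*\sG_{t'}$ agree over the generic point of the geometric fiber of $B$. All their associated points lie over that point, so they agree wherever both are defined. As $p$ is faithfully flat, $t$ and $t'$ have the same image in $Q$. Hence $\gamma$ is quasi-finite. It is also separated, so it is quasi-affine by Zariski's main theorem, and $T$ is quasi-projective.
\end{proof}

\begin{remark}[Cycles]
Let $X$ be a proper scheme over a field and let $d=n-2$. A reduced subscheme $Z$ of pure dimension $n$ that is smooth in codimension one is a point of $\FHilb_{>d}$. If $X$ is smooth, then the tangent space at this point is $H^0(Z_{\mathrm{sm}},N_{Z_{\mathrm{sm}}/X})$.

Specializations of cycles to such a point are realized in $\FHilb_{>d}$. To see this, let $R$ be an excellent discrete valuation ring and let $\mathcal Z\subseteq X_R$ be flat, with reduced generic fiber of pure dimension $n$. Suppose that the special fiber is generically reduced and that its reduction $Z$ is smooth in codimension one. By Hironaka's lemma~\cite[IV, 5.12.8]{EGA}, the special fiber is reduced along $Z_{\mathrm{sm}}$. Hence $\mathcal Z$ is smooth over $R$ away from a small subset and defines an $R$-point of $\FHilb_{>d}$. These cycles thus have a fine moduli space in every characteristic, although their Hilbert polynomials may jump.
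\end{remark}

\end{document}
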